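\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\UI}{\operatorname{UI}}
\newcommand{\RI}{\operatorname{RI}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Id}{\mathbf I}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{\mathrm G}

\title{BROJA Partial Information Decomposition Without Gaussianity:\\
The Exact Range and Sharp Error Bounds}
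\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-source BROJA partial information decomposition has a closed form when each source is jointly Gaussian with the target. We remove this hypothesis. Any system with finite source--target informations can be recoded so that each variable, taken alone, is Gaussian. For such systems, with any number of sources and in any dimensions, we determine the exact range of the union information given the source--target correlations and mutual informations. The upper end of the range is the Gaussian formula evaluated for an enlarged target, and the range shrinks to the known value when the pairs are Gaussian. We deduce dimension-free error bounds with optimal constants. For two sources whose joint laws with the target have relative entropies $\delta_1,\delta_2$ from Gaussianity, the true redundancy $\RI$ and its closed-form value $\RI^\G$ satisfy
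$\RI-\delta_1-\delta_2\le\RI^\G\le(\sqrt{\RI}+\sqrt{\delta_1})(\sqrt{\RI}+\sqrt{\delta_2})$, and neither inequality can be improved.
\end{abstract}

\section{INTRODUCTION}

Partial information decomposition (PID) asks how much of what several sources reveal about a target is shared, how much belongs to one source, and how much requires their combination \citep{williams}. The BROJA decomposition \citep{broja} answers through an optimization over couplings of the sources. For continuous variables this optimization is infinite-dimensional, so applications often rely on a Gaussian model \citep{venkatesh,zhao}. In that model \citet{sheelo} and \citet{kolchinsky} recently solved the two-source problem in closed form.

Neural recordings and learned features are at best approximately Gaussian, and these theorems do not say how accurate the formula is for them. We answer this question exactly. We find the range of values that the union information of a general system can take, and we show that the Gaussian formula governs both ends of it. We then obtain the best possible dimension-free bound on the error of the formula.

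Section~\ref{sec:background} recalls the problem and summarizes our results, and Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:range} determines the range and Section~\ref{sec:error} gives the error bounds. Sections~\ref{sec:related} and~\ref{sec:discussion} cover related work and limitations. Appendices~\ref{app:aux} and~\ref{app:error} contain the remaining proofs.

\section{BACKGROUND}\label{sec:background}

A \emph{system} consists of a target $M$ and sources $X_1,\dots,X_n$, $n\ge2$, specified by laws $P_{MX_i}$ that agree on $M$. We write $X=(X_1,\dots,X_n)$.

\begin{definition}[Union information and overlap]
Let $\Delta(P)$ be the set of laws $Q$ of $(M,X)$ with $Q_{MX_i}=P_{MX_i}$ for all $i$. The BROJA union information \citep{broja,griffith} and the overlap are
\[
I_\cup:=\inf_{Q\in\Delta(P)}I_Q(M;X),\qquad R:=\sum_{i=1}^nI(M;X_i)-I_\cup .
\]
\end{definition}

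For two sources, $I_\cup$ determines the redundant, unique and synergistic parts:
\[
\RI=R,\qquad \UI_i=I(M;X_i)-\RI,\qquad \SI=I(M;X)-I_\cup .
\]

Suppose that each pair $(M,X_i)$ is nondegenerate Gaussian, and let $\Gamma_i=\Cov(M\mid X_i)$. \citet{barrett} solved the case of two sources and a scalar target. \citet{venkatesh} treated vector targets numerically over Gaussian couplings, and \citet{zhao} showed that this restriction loses nothing. The main theorem of \citet{sheelo} states that, for $n=2$,
\begin{equation}\label{eq:closed}
I_\cup=I(M;X_2)+\frac12\sum_j[\log\lambda_j]_+ ,
\end{equation}
where the $\lambda_j$ are the roots of $\det(\Gamma_2-\lambda\Gamma_1)$ and $[a]_+=\max\{a,0\}$. \citet{kolchinsky} also obtained~\eqref{eq:closed}, and showed that for every $n$ the Gaussian union information is found by maximizing $\log\det\Gamma$ subject to $\Gamma\preceq\Gamma_i$ for all $i$. We ask what remains true when the pairs are not Gaussian.

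\subsection*{Main contribution}

Call a system \emph{normal} if each of $M,X_1,\dots,X_n$ is separately a standard Gaussian vector and every $I(M;X_i)$ is finite. The dependence within each pair is arbitrary. Every system with finite $I(M;X_i)$ can be put in this form without changing $I(M;X_i)$ or $I_\cup$ (Remark~\ref{rem:normal}).

Let $F$ stack the correlation matrices $F_i=\E[X_iM^\top]$. For Gaussian pairs, the mutual informations and the union information are explicit functions $\iota_i(Z)$ and $\U(Z)$ of $Z=FF^\top$. We prove that every normal system satisfies
\begin{equation}\label{eq:intro}
\max\Bigl\{\U(FF^\top),\ \max_iI(M;X_i)\Bigr\}\ \le\ I_\cup\ \le\
\max\bigl\{\U(Z):Z\succeq FF^\top,\ \iota_i(Z)=I(M;X_i)\ \forall i\bigr\}.
\end{equation}
For Gaussian pairs the two ends coincide, which recovers the formulas above. The lower bound follows from the known maximum-entropy argument. Our contributions are the upper bound and the following two results.
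\begin{enumerate}
\item \textbf{Exact range.} In any dimensions, and for any prescribed correlations and mutual informations, the attainable values of $I_\cup$ are dense in the interval~\eqref{eq:intro} (Theorem~\ref{thm:range}).
\item \textbf{Optimal error bounds.} Let $R^\G$ be the overlap given by the Gaussian formula, and let $\delta$ be the sum of the relative entropies of the pairs $(M,X_i)$ from Gaussianity. Then
\[
\Bigl[\sqrt{R^\G}-\sqrt{(1-1/n)\,\delta}\Bigr]_+^2\ \le\ R\ \le\ R^\G+\delta ,
\]
and both sides are best possible for every $n$, $R^\G$ and $\delta$. For two sources we also obtain the optimal bounds in terms of the two separate relative entropies (Theorem~\ref{thm:error}).
\end{enumerate}
Versions of these bounds hold without the normalization.

\section{PRELIMINARIES}\label{sec:prelim}

Logarithms are natural, $\Id$ is an identity matrix, $\preceq$ is the Loewner order, and $\|\cdot\|_F$ is the Frobenius norm. Let $M\in\mathbb R^{d_M}$ and $X_i\in\mathbb R^{d_i}$. Matrices of order $\sum_id_i$ are partitioned into blocks according to the sources.

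\subsection{Setup}

\begin{assumption}[Finite moments and entropies]\label{ass}
Each pair $(M,X_i)$ has finite second moments and a density with finite differential entropy.
\end{assumption}

Invertible maps of the individual variables preserve $I(M;X_i)$ and $I_\cup$. We therefore take $M$ and each $X_i$ to be centered, with identity covariance. Then $F_i=\E[X_iM^\top]$ has operator norm less than $1$. Set $Z_0:=FF^\top$ and define the \emph{non-Gaussianities}
\begin{align}
\delta_M&:=D\bigl(P_M\,\|\,\cN(0,\Id)\bigr),\notag\\
\delta_i&:=\E\,D\bigl(P_{X_i|M}\,\|\,\cN(F_iM,\Id-F_iF_i^\top)\bigr)
=\tfrac12\log\det\bigl(2\pi e(\Id-F_iF_i^\top)\bigr)-h(X_i\mid M).\label{eq:delta}
\end{align}
The relative entropy of $P_{MX_i}$ from the Gaussian law with the same covariance is $\delta_M+\delta_i$. A normal system satisfies Assumption~\ref{ass}, with
\begin{equation}\label{eq:normal}
\delta_M=0,\qquad I(M;X_i)=-\tfrac12\log\det(\Id-F_iF_i^\top)+\delta_i .
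\end{equation}

\begin{remark}[Normal form]\label{rem:normal}
Consider any system on standard Borel spaces with finite $I(M;X_i)$. Appending an independent uniform variable to the target or to a source changes neither $I(M;X_i)$ nor $I_\cup$. Indeed, data processing gives one inequality, and keeping the new variable independent in the coupling gives the other. Each variable can thus be made atomless, and then standard Gaussian by a measure isomorphism \citep[Theorem~17.41]{kechris}.
\end{remark}

\subsection{Gaussian and Matrix Tools}

\noindent\textbf{The Gaussian formula.}
A \emph{signal matrix} is a matrix $Z\succeq0$ with $Z_{ii}\prec\Id$ for all $i$. Define
\begin{gather*}
\iota_i(Z):=-\tfrac12\log\det(\Id-Z_{ii}),\qquad
f(Z,K):=\tfrac12\log\frac{\det(Z+K)}{\det K},\\
\U(Z):=\inf\bigl\{f(Z,K):K\succ0,\ K_{ii}=\Id-Z_{ii}\ \forall i\bigr\},\qquad
r(Z):=\sum_i\iota_i(Z)-\U(Z).
\end{gather*}
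The next lemma combines the known descriptions of the Gaussian problem \citep{zhao,kolchinsky,sheelo}. Appendix~\ref{app:aux} gives a short proof.

\begin{lemma}\label{lem:gauss}
Let $Z=HH^\top$ be a signal matrix, where $H$ has row blocks $H_i$, and put $\Gamma_i=\Id-H_i^\top H_i$. Then
\begin{equation}\label{eq:maxdet}
\U(Z)=\min\bigl\{-\tfrac12\log\det\Gamma:\ 0\prec\Gamma\preceq\Gamma_i\ \forall i\bigr\}.
\end{equation}
Moreover, $\U$ is continuous and $r\ge0$.
\end{lemma}

For $n=2$, Proposition~1 of \citet{sheelo} evaluates~\eqref{eq:maxdet} as $\U(Z)=\iota_2(Z)+\frac12\sum_j[\log\lambda_j]_+$, with $\lambda_j$ as in~\eqref{eq:closed}.

\medskip\noindent\textbf{Convexity.}
The function $f$ is concave in $Z$ and convex in $K$ \citep{diggavi}. To see the latter, let $S=K^{-1}$ and $S'=(Z+K)^{-1}\preceq S$. The second derivative of $2f$ in $K$ along a symmetric direction $D$ is
\begin{equation}\label{eq:hessian}
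\tr(SDSD)-\tr(S'DS'D)=\tr\bigl[(S-S')D(S+S')D\bigr]\ge0 .
\end{equation}
It is positive if $Z\succ0$ and $D\ne0$.

\medskip\noindent\textbf{Compactness.}
The signal matrices with all $\iota_i(Z)$ at most a given constant form a compact set. Since $\iota_i$ is convex in $Z_{ii}$, with gradient at least $\frac12\Id$,
\begin{equation}\label{eq:trace}
\tr(Z-Z_0)\le2\sum_i\bigl(\iota_i(Z)-\iota_i(Z_0)\bigr)\qquad\text{whenever }Z\succeq Z_0 .
\end{equation}

\noindent\textbf{Standard theorems.}
We use Schur complements, the Woodbury identity, and Fischer's inequality $\det S\le\prod_i\det S_{ii}$ for $S\succ0$ \citep{horn}. By the minimax theorem of \citet{sion}, a maximum over a compact convex set commutes with an infimum over a convex set for a continuous concave--convex function. By the Poincar\'e--Miranda theorem \citep{kulpa}, a continuous map $g$ from a box in $\mathbb R^k$ to $\mathbb R^k$ has a zero if each $g_j$ is nonpositive on the lower $j$th face and nonnegative on the upper one.

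\section{THE EXACT RANGE OF THE UNION INFORMATION}\label{sec:range}

Define
\begin{align}
u_-&:=\max\bigl\{\U(Z_0)-\delta_M,\ I(M;X_1),\dots,I(M;X_n)\bigr\},\notag\\
u_+&:=\max\bigl\{\U(Z):\ Z\succeq Z_0,\ \iota_i(Z)=\iota_i(Z_0)+\delta_i\ \forall i\bigr\}.\label{eq:uplus}
\end{align}
The last maximum runs over signal matrices. Its feasible set is compact, and it contains a matrix obtained by enlarging the diagonal blocks of $Z_0$.

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
Under Assumption~\ref{ass}, $I_\cup\ge u_-$.
\end{proposition}

\begin{proof}
We follow the proof of Proposition~2 of \citet{sheelo}. Fix $Q\in\Delta(P)$ with $I_Q(M;X)<\infty$, and let $\Gamma$ be the error covariance of the best linear estimate of $M$ from $X$. Then $\Gamma\succ0$, because otherwise $X$ would determine a nonzero linear functional of $M$. Comparison with the estimate $F_i^\top X_i$ gives $\Gamma\preceq\Id-F_i^\top F_i$. The Gaussian maximum-entropy bound and Lemma~\ref{lem:gauss} yield
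\[
I_Q(M;X)\ge h(M)-\tfrac12\log\det(2\pi e\Gamma)=-\delta_M-\tfrac12\log\det\Gamma\ge\U(Z_0)-\delta_M .
\]
Also $I_Q(M;X)\ge I(M;X_i)$ for each $i$.
\end{proof}

\subsection{Upper Bound}

An upper bound requires a coupling, and the linear garblings used in the Gaussian case are no longer available. Instead we write each source as a function of the target and a Gaussian noise, and we correlate the noises. The following lemma, proved in Appendix~\ref{app:aux}, shows that the linear part of this function is large.

\begin{lemma}[Gaussian noise representation]\label{lem:transport}
Under Assumption~\ref{ass}, $X_i=\tau_i(M,G_i)$ almost surely, where $\tau_i$ is measurable, $G_i\sim\cN(0,\Id_{d_i})$ is independent of $M$, and $L_i:=\E[X_iG_i^\top]$ satisfies
\[
\tfrac12\log\det(2\pi e\,L_iL_i^\top)\ge h(X_i\mid M).
\]
\end{lemma}

\begin{proposition}\label{prop:upper}
Under Assumption~\ref{ass}, $I_\cup\le u_+$.
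\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport}, we can scale $L_iL_i^\top$ down to a matrix $N_i$ with
\begin{equation}\label{eq:Ni}
0\prec N_i\preceq L_iL_i^\top,\qquad \tfrac12\log\det(2\pi eN_i)=h(X_i\mid M).
\end{equation}
Take any $K\succ0$ with $K_{ii}=N_i$, and put $\bar K:=K+\diag(L_iL_i^\top-N_i)$. Independently of $M$, draw $G=(G_1,\dots,G_n)$ so that $(L_1G_1,\dots,L_nG_n)\sim\cN(0,\bar K)$. Each $G_i$ is standard Gaussian, so $X_i:=\tau_i(M,G_i)$ defines a coupling $Q\in\Delta(P)$.

We first bound $h(X\mid M)$ from below. Apply data processing to the maps $\tau_i(M,\cdot)$, and then to the addition of independent noise with covariance $\bar K-K$:
\begin{align*}
\sum_ih(X_i\mid M)-h(X\mid M)
&=\E\,D\Bigl(Q_{X|M}\,\Big\|\,\prod_iP_{X_i|M}\Bigr)
\le D\bigl(\cN(0,\bar K)\,\|\,\cN(0,\diag(\bar K_{ii}))\bigr)\\
&\le D\bigl(\cN(0,K)\,\|\,\cN(0,\diag(N_i))\bigr)
=\tfrac12\log\frac{\prod_i\det N_i}{\det K}.
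\end{align*}
By~\eqref{eq:Ni}, this gives $h(X\mid M)\ge\frac12\log\det(2\pi eK)$.

Next we bound $h(X)$ from above. The remainder $V_i:=X_i-F_iM-L_iG_i$ is uncorrelated with $M$ and $G_i$. It is a function of $(M,G_i)$, and $\E[G_j\mid M,G_i]$ is linear in $G_i$. Hence $V_i$ is uncorrelated with every $G_j$, and
\[
\Cov(X)=Z_0+\bar K+\Cov(V)\succeq Z_0+K .
\]
So $Z:=\Cov(X)-K$ lies in the compact convex set
\[
\mathcal Z:=\{Z\succeq Z_0:\ Z_{ii}=\Id-N_i\ \forall i\},
\]
which does not depend on $K$. Since $h(X)\le\frac12\log\det(2\pi e(Z+K))$, we obtain $I_Q(M;X)\le f(Z,K)$.

The matrix $Z$ depends on $K$, but the minimax theorem gives
\[
I_\cup\le\inf_K\max_{Z\in\mathcal Z}f(Z,K)=\max_{Z\in\mathcal Z}\inf_Kf(Z,K)=\max_{Z\in\mathcal Z}\U(Z).
\]
By~\eqref{eq:delta} and~\eqref{eq:Ni}, every $Z\in\mathcal Z$ is feasible in~\eqref{eq:uplus}.
\end{proof}

\subsection{Achievability and the Exact Range}

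To show that the bounds are optimal, we hide extra Gaussian coordinates in the fine structure of the variables.

\begin{lemma}[Folding]\label{lem:fold}
For $d,k\ge1$ and $\xi>0$ there is a map $\varphi:\mathbb R^{d+k}\to\mathbb R^d$ that is an isomorphism of the standard Gaussian measures up to null sets and satisfies $|\varphi(x,y)-x|\le\xi$ almost everywhere.
\end{lemma}

\begin{proof}
Partition $\mathbb R^d$ into cubes $C$ of diameter $\xi$. The sets $C\times\mathbb R^k$ and $C$ are atomless standard measure spaces of equal mass. Let $\varphi$ act on each $C\times\mathbb R^k$ as an isomorphism onto $C$.
\end{proof}

\begin{theorem}[Exact range of the BROJA union information]\label{thm:range}
\leavevmode
\begin{enumerate}
\item[(a)] Under Assumption~\ref{ass}, $u_-\le I_\cup\le u_+$. If all pairs are Gaussian, then $u_-=u_+=\U(Z_0)$.
\item[(b)] Fix any dimensions, any matrices $F_i$ of operator norm less than $1$, and any numbers $\delta_i\ge0$. The union informations of the normal systems with exactly these data form a dense subset of $[u_-,u_+]$. If all $\delta_i>0$, every value in $(u_-,u_+)$ is attained.
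\end{enumerate}
\end{theorem}

\begin{proof}
The inequalities in (a) are Propositions~\ref{prop:lower} and~\ref{prop:upper}. For Gaussian pairs all non-Gaussianities vanish, so $u_-\ge\U(Z_0)$, and \eqref{eq:trace} gives $u_+=\U(Z_0)$.

For (b), write $I_i:=\iota_i(Z_0)+\delta_i$ for the mutual informations prescribed by~\eqref{eq:normal}. Call $i$ \emph{active} if $\delta_i>0$. By (a), we may assume that some index is active.

\emph{Step 1: Gaussian systems at the two ends.}
Let $Z$ attain~\eqref{eq:uplus}, and write $Z-Z_0=AA^\top$, with row blocks $A_i$. The Gaussian system with correlation matrices $(F_i\ \ A_i)$ has mutual informations $I_i$ and union information $u_+$.

For the other end, let $\Gamma_i=\Id-F_i^\top F_i$. Scale a minimizer of~\eqref{eq:maxdet} down to a matrix $\Gamma$ with $-\frac12\log\det\Gamma=u_-$. Since $\iota_i(Z_0)\le I_i\le u_-$, the segment from $\Gamma_i$ to $\Gamma$ contains a matrix $\Gamma_i'$ with $-\frac12\log\det\Gamma_i'=I_i$. Put $B_i=(\Gamma_i-\Gamma_i')^{1/2}$. The Gaussian system with correlation matrices $\binom{F_i}{B_i}$ has posterior covariances $\Gamma_i'$ and mutual informations $I_i$. Its union information is at most $u_-$ because $\Gamma\preceq\Gamma_i'$, and at least $\max\{\U(Z_0),I_1,\dots,I_n\}=u_-$ because $\Gamma_i'\preceq\Gamma_i$.

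Both $A_i$ and $B_i$ are nonzero if $i$ is active, and both vanish otherwise.

\emph{Step 2: interpolation.}
Let $F'$ range over the box in which, for active $i$, each entry of $F_i'$ is within $\eta$ of the corresponding entry of $F_i$. For inactive $i$ set $F_i'=F_i$. For $t\in[0,1]$ put
\[
H_i(F',t):=\begin{pmatrix}F_i'&s_i\,tA_i\\ s_i(1-t)B_i&0\end{pmatrix}.
\]
For inactive $i$ the scalar $s_i$ plays no role. For active $i$ and small $\eta$, the quantity $-\frac12\log\det(\Id-H_iH_i^\top)$ is convex in $s_i$, is less than $I_i$ at $s_i=0$, and tends to infinity as $\|H_i\|\uparrow1$. It therefore equals $I_i$ at exactly one $s_i>0$, where its derivative is positive. We choose this $s_i$, which is continuous in $(F',t)$.

Let $(\tilde M,\tilde X_1,\dots,\tilde X_n)$ be the Gaussian system with correlation matrices $H_i(F',t)$. Its union information $u(F',t)$ is continuous. By Step~1, $u(F,0)=u_-$ and $u(F,1)=u_+$.

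\emph{Step 3: folding.}
Using Lemma~\ref{lem:fold} with $\xi=\eta/2$, map $\tilde M$ to $M\in\mathbb R^{d_M}$ and, for active $i$, map $\tilde X_i$ to $X_i\in\mathbb R^{d_i}$. For inactive $i$, draw $X_i$ from $\cN(F_iM,\Id-F_iF_i^\top)$. This is a normal system with $I(M;X_i)=I_i$.

Its correlation matrices $\hat F_i(F',t)$ equal $F_i$ for inactive $i$. For active $i$, Cauchy--Schwarz shows that each entry of $\hat F_i$ is within $\eta$ of the corresponding entry of $F_i'$. These entries are continuous in $(F',t)$, since the folding maps can be approximated in $L^2$ by bounded continuous functions.

\emph{Step 4: matching the data.}
Suppose that every index is active, and let $v\in(u_-,u_+)$. For small $\eta$ we have $u(F',0)<v<u(F',1)$ on the whole box. By Poincar\'e--Miranda, the map
\[
(F',t)\longmapsto\bigl(\hat F(F',t)-F,\ u(F',t)-v\bigr)
\]
has a zero. There the folded system has exactly the prescribed data. Its union information is $v$, because folding is invertible.

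In general, fix $t$ and apply Poincar\'e--Miranda in $F'$ alone to obtain $\hat F=F$. The folded system has the same union information as the normal system with target $\tilde M$, active sources $\tilde X_i$ and inactive sources $X_i$. The latter has mutual informations $I_i$. As $\eta\to0$, its correlation matrices tend to $H_i(F,t)$, up to zero rows, so its non-Gaussianities tend to $0$. By part (a), \eqref{eq:trace} and the continuity of $\U$, its union information tends to $u(F,t)$. These limits cover $[u_-,u_+]$ as $t$ varies.
\end{proof}

\begin{remark}[Interpretation of the upper end]
A feasible $Z$ in~\eqref{eq:uplus} describes a Gaussian system with an enlarged target $(M,S)$ and $I(S;X_i\mid M)=\delta_i$. In the worst case, then, nonlinear dependence on the target acts like linear dependence on extra target coordinates that the covariance does not see.
\end{remark}

\begin{corollary}[Two scalar sources]\label{cor:scalar}
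Consider a normal system with $n=2$, $d_1=d_2=1$ and any $d_M$. Put $N_i=e^{-2I(M;X_i)}$ and
\[
z=\Bigl[\,|F_1F_2^\top|-\sqrt{(1-|F_1|^2-N_1)(1-|F_2|^2-N_2)}\,\Bigr]_+,\qquad q=1+N_1N_2-z^2 .
\]
The following bounds hold, and both are optimal for the given correlations and mutual informations:
\[
-\frac12\log\frac{q+\sqrt{q^2-4N_1N_2}}2\ \le\ \RI\ \le\ \min\bigl\{r(Z_0)+\delta_1+\delta_2,\ I(M;X_1),\ I(M;X_2)\bigr\}.
\]
\end{corollary}

\begin{proof}
The right side is $I(M;X_1)+I(M;X_2)-u_-$. A feasible $Z$ in~\eqref{eq:uplus} has $Z_{ii}=1-N_i$, and the least feasible value of $|Z_{12}|$ is $z$. With $H=Z^{1/2}$ in Lemma~\ref{lem:gauss},
\[
\det(\Gamma_2-\lambda\Gamma_1)=N_1\lambda^2-(1+N_1N_2-Z_{12}^2)\lambda+N_2 .
\]
At $\lambda=1$ this equals $-\det Z\le0$, so the roots satisfy $\lambda_-\le1\le\lambda_+$. The closed form gives $r(Z)=-\frac12\log(N_1\lambda_+)$, which increases with $|Z_{12}|$. Now apply Theorem~\ref{thm:range}.
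\end{proof}

For example, take a scalar target with $F_1^2=F_2^2=1/2$ and $N_1=N_2=0.49$, so that $\delta_i\approx0.010$. The Gaussian formula gives a redundancy of $0.347$ nats. The true redundancy can lie anywhere between about $0.256$ and $0.357$ nats, so the error can be much larger than $\delta_1+\delta_2$.

\section{SHARP ERROR BOUNDS FOR THE GAUSSIAN FORMULA}\label{sec:error}

By Theorem~\ref{thm:range}, the worst-case error is governed by a Gaussian question: how much overlap can be lost when the target is enlarged? Throughout, $\kappa:=1-1/n$ and $\delta:=\sum_i\delta_i$.

\begin{proposition}[Loss of overlap]\label{prop:matrix}
Let $Z\succeq Z_0$ be signal matrices, and let $\delta_i=\iota_i(Z)-\iota_i(Z_0)$. Then
\begin{equation}\label{eq:matrixA}
\sqrt{r(Z_0)}\le\sqrt{r(Z)}+\sqrt{\kappa\delta}.
\end{equation}
If $n=2$, then also
\begin{equation}\label{eq:matrixB}
r(Z_0)\le\bigl(\sqrt{r(Z)}+\sqrt{\delta_1}\bigr)\bigl(\sqrt{r(Z)}+\sqrt{\delta_2}\bigr).
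\end{equation}
\end{proposition}

Appendix~\ref{app:error} contains the proof. A superscript $\G$ denotes a value for the Gaussian system with the same covariances. Thus $I_\cup^\G=\U(Z_0)$ and $R^\G=r(Z_0)$.

\begin{theorem}[Optimal dimension-free error]\label{thm:error}
Every normal system satisfies
\begin{equation}\label{eq:errA}
\bigl[\sqrt{R^\G}-\sqrt{\kappa\delta}\bigr]_+^2\le R\le R^\G+\delta .
\end{equation}
If $n=2$, it satisfies
\begin{equation}\label{eq:errB}
\RI-\delta_1-\delta_2\le\RI^\G\le\bigl(\sqrt{\RI}+\sqrt{\delta_1}\bigr)\bigl(\sqrt{\RI}+\sqrt{\delta_2}\bigr).
\end{equation}
These bounds are best possible. For every $n$ and every value of $(R^\G,\delta)$, each end of the interval~\eqref{eq:errA} is the limit of $R$ along normal systems whose parameters converge to that value. For every value of $(\RI^\G,\delta_1,\delta_2)$, the same holds for the interval of numbers $\RI\ge0$ allowed by~\eqref{eq:errB}.
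\end{theorem}

\begin{proof}
The bound $I_\cup\ge\U(Z_0)$ and~\eqref{eq:normal} give $R\le R^\G+\delta$. If $Z$ attains $u_+$, then $R\ge r(Z)$. Proposition~\ref{prop:matrix} gives the remaining inequalities.

\emph{Optimality of the lower ends.}
For a matrix $H$ with $n$ rows $H_i$, consider $k$ independent weak copies of the corresponding scalar sources, that is, the signal matrix $Z^{(k)}=k^{-1}HH^\top\otimes\Id_k$. By Fischer's inequality, the program~\eqref{eq:maxdet} is additive over independent components. Substituting $\Gamma=\Id-J/k$ in one copy shows that, as $k\to\infty$,
\begin{equation}\label{eq:weak}
\iota_i(Z^{(k)})\to\tfrac12|H_i|^2,\qquad
\U(Z^{(k)})\to\tfrac12\min\{\tr J:\ J\succeq H_i^\top H_i\ \forall i\}.
\end{equation}
Here we used that $-k\log\det(\Id-J/k)$ is at least $\tr J$ and converges to it. For any pair $Z\succeq Z_0$, Theorem~\ref{thm:range}(b) provides normal systems with the corresponding data and with $R$ below any number exceeding $r(Z)$. So it suffices to find pairs that reach the lower ends in the limit~\eqref{eq:weak}.

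For~\eqref{eq:errA}, let $\Pi$ be the orthogonal projection onto the constant vectors, and take $H=\alpha(\Id-\Pi)+\beta\Pi$ with $0\le\beta\le\alpha$. Let $Z_0$ correspond to $\beta=0$. The diagonal entries of $H$ equal $g=((n-1)\alpha+\beta)/n$. Every feasible $J$ has $J_{ii}\ge g^2$, and $J=gH$ is feasible by Cauchy--Schwarz, so the minimum in~\eqref{eq:weak} is $ng^2$. In the limit,
\[
r(Z)=\tfrac\kappa2(\alpha-\beta)^2,\qquad r(Z_0)=\tfrac\kappa2\alpha^2,\qquad\delta=\tfrac12\beta^2 .
\]
This is equality in~\eqref{eq:matrixA}, and it covers all parameters with $\kappa\delta\le R^\G$.

For~\eqref{eq:errB}, take $H_1=\sqrt2\,(z,x)$ and $H_2=\sqrt2\,(z,-y)$ with $x,y\ge0$ and $z^2\ge xy$. Let $Z_0$ correspond to $x=y=0$. The minimum in~\eqref{eq:weak} is $|H_2|^2$ plus the trace of the positive part of $H_1^\top H_1-H_2^\top H_2$. This equals $\frac12(|H_1|^2+|H_2|^2+|H_1+H_2|\,|H_1-H_2|)$. In the limit,
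\[
r(Z)=\tfrac14\Bigl(\sqrt{4z^2+(x-y)^2}-x-y\Bigr)^2,\qquad r(Z_0)=z^2,\qquad\delta_1=x^2,\qquad\delta_2=y^2 .
\]
This is equality in~\eqref{eq:matrixB}, and it covers all parameters with $\sqrt{\delta_1\delta_2}\le\RI^\G$.

At $\beta=\alpha$, and at $z^2=xy$, the matrix $Z$ is diagonal and $r(Z)=0$. Increasing its diagonal keeps $r(Z)=0$ and reaches all remaining parameter values.

\emph{Optimality of the upper ends.}
Start from any $Z_0$ with $r(Z_0)=R^\G$; identical scalar sources realize every value. Give each source a new coordinate that carries information $\delta$ about its own new, independent target coordinate. This raises each $\iota_i$ by $\delta$ and $\U$ by $n\delta$, and leaves $r$ unchanged. Now $\U(Z_0)\ge\iota_i(Z_0)+\delta_i$ for all $i$, so $u_-=\U(Z_0)$. Theorem~\ref{thm:range}(b) completes the proof.
\end{proof}

\begin{corollary}\label{cor:general}
Every system satisfying Assumption~\ref{ass}, normal or not, obeys
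\[
-\delta_M\le I_\cup-I_\cup^\G\le\delta+2\sqrt{\kappa R^\G\delta}.
\]
For a normal system with two sources,
\[
-\delta_2\le\UI_1-\UI_1^\G\le\delta_1+\sqrt{\RI^\G}\bigl(\sqrt{\delta_1}+\sqrt{\delta_2}\bigr).
\]
\end{corollary}

\begin{proof}
For $r_0,r,b\ge0$, the inequality $\sqrt{r_0}\le\sqrt r+b$ implies $r_0-r\le2b\sqrt{r_0}$. If $Z$ attains $u_+$, then $u_+-I_\cup^\G=\delta+r(Z_0)-r(Z)$. The first claim thus follows from Theorem~\ref{thm:range}(a) and~\eqref{eq:matrixA}. For the second, use $\UI_1-\UI_1^\G=\delta_1+\RI^\G-\RI$ and~\eqref{eq:errB}, which permits $b=(\sqrt{\delta_1}+\sqrt{\delta_2})/2$.
\end{proof}

\section{RELATED WORK}\label{sec:related}

\paragraph{BROJA beyond Gaussian pairs.}
\citet{pakman} observed that the BROJA PID of continuous variables depends only on their copula. They bounded the unique information numerically by optimizing over conditional copulas of the sources given the target. The coupling in Proposition~\ref{prop:upper} is a multivariate coupling of this kind, whose cost we bound analytically. \citet{goswami} solved several non-Gaussian families with a scalar target. \citet{kolchinsky} characterized the Blackwell order for Gaussian posteriors of constant covariance and an arbitrary target, and discussed extensions on that basis. Our bounds place no restriction on the form of the channels or posteriors.

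\paragraph{Transport and Gaussian comparison.}
Lemma~\ref{lem:transport} is a conditional, triangular form of the transport inequality of \citet{talagrand}; see \citet{bai} for the version in terms of entropy power. Transport maps from Gaussian variables are an established tool for entropy inequalities \citep{rioul}. The closest result in spirit is that of \citet{aras}, who compare entropy-maximizing couplings with couplings of Gaussians that have the same entropies. In our problem the covariances are prescribed as well, and the comparison system needs an enlarged target.

\paragraph{Continuity and dependence on the target.}
\citet{rauh22} studied the continuity of information decompositions on finite alphabets. \citet{rauh14} showed that the BROJA redundancy can decrease when the target is enlarged. Proposition~\ref{prop:matrix} gives the largest possible decrease in Gaussian systems. The limiting program~\eqref{eq:weak} and its solutions in our two examples are classical in quantum detection theory \citep{helstrom}.

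\section{DISCUSSION}\label{sec:discussion}

The Gaussian formula describes the extreme behavior of general systems. Correlations and mutual informations confine the union information to an interval, and both ends of the interval are Gaussian values.

\paragraph{Gaussianizing flows.}
\citet{zhao} train invertible maps to reduce the sum $\mathcal D=2\delta_M+\delta_1+\delta_2$ of the two relative entropies from Gaussianity, and then compute the Gaussian PID. Corollary~\ref{cor:general} gives this procedure the population guarantee $|I_\cup-I_\cup^\G|\le\mathcal D+\sqrt{2\RI^\G\mathcal D}$. By Theorem~\ref{thm:error}, the square-root term cannot be removed.

\paragraph{Limitations.}
For vector sources, $u_+$ is a finite-dimensional maximum that we have not reduced to a closed form. The constants in Theorem~\ref{thm:error} are approached as the dimension grows, so Theorem~\ref{thm:range} can be stronger for a given covariance. We claim optimality only for normal systems. The extremal laws have fine-scale structure, and smoothness assumptions may permit better bounds. Finally, applying the bounds to data requires estimates of the $\delta_i$, which we do not address.

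\appendix

\section{AUXILIARY LEMMAS}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:gauss}}

Put $N_i=\Id-H_iH_i^\top$. Given a feasible $K$, consider $X=HM+\varepsilon$ with independent $M\sim\cN(0,\Id)$ and $\varepsilon\sim\cN(0,K)$. The matrix $\Gamma=\Cov(M\mid X)=(\Id+H^\top K^{-1}H)^{-1}$ satisfies $\Gamma\preceq\Cov(M\mid X_i)=\Gamma_i$, and $f(Z,K)=-\frac12\log\det\Gamma$. This proves ``$\ge$'' in~\eqref{eq:maxdet}.

Conversely, suppose that $0\prec\Gamma\prec\Gamma_i$ for all $i$. Then $J:=\Gamma^{-1}-\Id\succ\Gamma_i^{-1}-\Id=H_i^\top N_i^{-1}H_i$, so $N_i\succ H_iJ^{-1}H_i^\top$ by Schur complements. Hence
\[
K:=HJ^{-1}H^\top+\diag(N_i-H_iJ^{-1}H_i^\top)
\]
is feasible. From $K\succeq HJ^{-1}H^\top$ we get $H^\top K^{-1}H\preceq J$, and so $f(Z,K)\le-\frac12\log\det\Gamma$. Every feasible $\Gamma$ is a limit of strictly feasible ones, which proves ``$\le$''. The minimum is attained by compactness.

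For continuity, take $H=Z^{1/2}$, so that the matrices $\Gamma_i\succ0$ depend continuously on $Z$. The right side of~\eqref{eq:maxdet} is monotone in them, and it changes by a fixed multiple of $\log c$ when they are all multiplied by $c$. It is therefore continuous. Finally, $K=\diag(N_i)$ and Fischer's inequality give $\U(Z)\le\sum_i\iota_i(Z)$. \qed

\subsection{Proof of Lemma~\ref{lem:transport}}

Fix $i$, write $X_i=(\xi_1,\dots,\xi_d)$, and let $W_k=(M,\xi_1,\dots,\xi_{k-1})$. The entropies $h(\xi_k\mid W_k)$ are bounded above and sum to $h(X_i\mid M)$, so they are finite. Define $s_k>0$ by $\frac12\log(2\pi es_k^2)=h(\xi_k\mid W_k)$.

Following \citet{rosenblatt}, obtain $g_k$ from $\xi_k$ by applying its conditional distribution function given $W_k$, followed by the standard normal quantile function. Then $g_k$ is standard normal and independent of $W_k$, and $\xi_k$ is almost surely a function of $(W_k,g_k)$. Thus $G_i=(g_1,\dots,g_d)$ is standard Gaussian and independent of $M$, and $\xi_k$ is a function of $(M,g_1,\dots,g_k)$. In particular, $L_i$ is lower triangular.

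The inequality of \citet{talagrand} states that the squared quadratic Wasserstein distance between a law $\nu$ on $\mathbb R$ and $\cN(0,s^2)$ is at most $2s^2D(\nu\,\|\,\cN(0,s^2))$. Given $W_k$, the pair $(\xi_k,s_kg_k)$ is the monotone coupling, which is optimal. Therefore
\[
\E(\xi_k-s_kg_k)^2\le2s_k^2\,\E\,D\bigl(P_{\xi_k|W_k}\,\|\,\cN(0,s_k^2)\bigr)=\E\xi_k^2-s_k^2 .
\]
Expanding the square gives $\E[\xi_kg_k]\ge s_k$. Hence $\det L_i\ge\prod_ks_k$, which is the claim. \qed

\section{PROOFS FOR SECTION~\ref{sec:error}}\label{app:error}

We prove Proposition~\ref{prop:matrix} by minimizing $r$ plus a penalty on the added information, and then varying the strength of the penalty. By continuity, we may add a small multiple of $\Id$ to both $Z_0$ and $Z$. So assume that $Z_0\succ0$.

For positive weights $\mu=(\mu_1,\dots,\mu_n)$, put
\[
p(Z):=\sum_i\mu_i\bigl(\iota_i(Z)-\iota_i(Z_0)\bigr),\qquad\epsilon_i:=\frac1{1+\mu_i},\qquad a_i:=1-\epsilon_i=\mu_i\epsilon_i .
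\]
We treat two cases, and define $w$ and $\omega$ in each:
\begin{itemize}
\item[(A)] All weights are equal, $w(\mu):=\dfrac{\mu_1}{\mu_1+\kappa}$ and $\omega(\mu):=\dfrac\kappa{\mu_1+\kappa}$.
\item[(B)] $n=2$, $c:=\sqrt{a_1a_2}$, $w(\mu):=\dfrac{2c}{1+c}$ and $\omega(\mu):=\dfrac{\epsilon_1+\epsilon_2}{2(1+c)}$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:w}
t\,\frac d{dt}\log w(t\mu)=\omega(t\mu),\qquad\lim_{t\to\infty}w(t\mu)=1 .
\end{equation}

\subsection{The Penalized Minimizer}

\begin{lemma}\label{lem:key}
In either case, if $Z$ minimizes $r+p$ among signal matrices $Z\succeq Z_0$, then $p(Z)\le\omega(\mu)\,\bigl(r(Z)+p(Z)\bigr)$.
\end{lemma}

\begin{proof}
Write $r=r(Z)$, $p=p(Z)$ and $A=Z-Z_0$. We may assume that $A\ne0$.

\textbf{Step 1: optimality conditions.}
In terms of $T=Z+K$,
\[
\U(Z)=\inf\bigl\{\tfrac12\log\det T-\tfrac12\log\det(T-Z):\ T\succ Z,\ T_{ii}=\Id\bigr\}.
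\]
Since $Z\succ0$, the objective diverges at the boundary of this bounded set, and its Hessian is positive definite by~\eqref{eq:hessian}. So the minimizer exists, is unique, and is smooth in $Z$ by the implicit function theorem. At the minimizer, $\nabla\U(Z)=\frac12K^{-1}$, and
\[
\Delta:=K^{-1}-T^{-1}\succ0\quad\text{is block diagonal}.
\]
The last condition is the least-favorable-noise condition of \citet{yu}.

Let $N=\diag(K_{ii})$. The gradient of $2(r+p)$ is $\diag(\epsilon_i^{-1}K_{ii}^{-1})-K^{-1}$. At a minimum over $A\succeq0$, this gradient is positive semidefinite and its product with $A$ is zero.

Now multiply $K$, $T$ and $A$ on both sides by $N^{-1/2}$, keep the same names, and redefine $\Delta$ accordingly. It remains positive definite and block diagonal, with blocks $\Delta_i$. With $\cE=\diag(\epsilon_i\Id)$, we have
\begin{gather}
K_{ii}=\Id,\qquad K\succeq\cE,\qquad K^{-1}A=\cE^{-1}A,\qquad A\preceq T-K,\label{eq:kkt}\\
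2r=\sum_i\log\det T_{ii}-\log\frac{\det T}{\det K},\qquad 2p=\sum_i\mu_i\log\det(\Id+A_{ii}).\label{eq:rp}
\end{gather}
Define
\[
C:=\Id-K,\qquad\Omega:=\Delta^{-1}-K,\qquad\Xi:=\Omega^{-1},\qquad\Theta:=(\Delta^{-1}-\cE)^{-1}.
\]
The diagonal blocks of $C$ vanish. We have $\Omega\succ0$ because $\Delta\prec K^{-1}$. The matrix $\Theta$ is block diagonal, and $\Theta^{-1}=\Omega+(K-\cE)\succ0$. The Woodbury identity gives the first two of the identities
\begin{equation}\label{eq:wood}
T=K+K\Xi K,\qquad\Xi=\Delta+\Delta T\Delta,\qquad\frac{\det T}{\det K}=\frac1{\det(\Id-K\Delta)}=\frac{\det\Xi}{\det\Delta}.
\end{equation}

\textbf{Step 2: a lower bound on $r$.}
We show that
\begin{equation}\label{eq:rlower}
2r\ge\tr(C^2\Theta).
\end{equation}
Put $S_i=\Delta_i^{-1}-(\Xi_{ii})^{-1}$. By~\eqref{eq:wood}, $T_{ii}=\Delta_i^{-1}\Xi_{ii}S_i$. Then~\eqref{eq:rp}, \eqref{eq:wood} and Fischer's inequality for $\Xi$ give $2r\ge\sum_i\log\det S_i$.

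Let a subscript $-i$ delete the $i$th block row and column, and let $C_i$ be the $i$th block row of $C$ without its diagonal block. Since $(\Xi_{ii})^{-1}$ is a Schur complement of $\Omega$,
\[
S_i=\Id+C_i\Omega_{-i}^{-1}C_i^\top,\qquad\text{so}\qquad\Id-S_i^{-1}=C_i(\Omega_{-i}+C_i^\top C_i)^{-1}C_i^\top .
\]
The matrix $K-\cE\succeq0$ has $i$th diagonal block $a_i\Id$, with $0<a_i<1$. Taking the Schur complement gives $(K-\cE)_{-i}\succeq a_i^{-1}C_i^\top C_i\succeq C_i^\top C_i$. Thus $\Omega_{-i}+C_i^\top C_i\preceq\Theta_{-i}^{-1}$, and
\[
\log\det S_i\ge\tr(\Id-S_i^{-1})\ge\tr(C_i\Theta_{-i}C_i^\top).
\]
Summing over $i$ proves~\eqref{eq:rlower}.

\textbf{Step 3: an upper bound on $p$.}
Let $W:=K^{-1}AK^{-1}$. By~\eqref{eq:kkt}, $W=\cE^{-1}A\cE^{-1}$ and $KW=\cE W$. Factor $W=YY^\top$, where $Y$ has full column rank and row blocks $Y_i$. Then $KY=\cE Y$. From $A\preceq T-K=K\Xi K$ we get $W\preceq\Xi$, that is, $Y^\top\Omega Y\preceq\Id$. Since $\Omega Y=\Theta^{-1}Y$, we conclude that
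\begin{equation}\label{eq:Y}
CY=(\Id-\cE)Y,\qquad Y^\top\Theta^{-1}Y\preceq\Id,\qquad YY^\top\preceq\Theta .
\end{equation}
Moreover, \eqref{eq:rp} and $A_{ii}=\epsilon_i^2Y_iY_i^\top$ give
\begin{equation}\label{eq:pupper}
2p\le\sum_i\mu_i\tr A_{ii}=\sum_i\epsilon_ia_i\|Y_i\|_F^2 .
\end{equation}

\textbf{Step 4: case (A).}
Put $C'=\Theta^{1/4}C\Theta^{1/4}$ and $W'=\Theta^{-1/4}W\Theta^{-1/4}$. Every real square matrix $B$ satisfies $\tr(B^2)\le\tr(BB^\top)$. Together with~\eqref{eq:rlower} and~\eqref{eq:Y}, this gives
\[
\|C'\|_F^2\le\tr(C^2\Theta)\le2r,\qquad\|W'\|_F^2\le\tr(W\Theta^{-1}W)\le\tr W .
\]
Since $W'\succeq0$, we have $\|W'_{ij}\|_F^2\le\|W'_{ii}\|_F\|W'_{jj}\|_F$. Hence $\sum_{i\ne j}\|W'_{ij}\|_F^2\le(n-1)\sum_i\|W'_{ii}\|_F^2$, and the off-diagonal blocks carry at most the fraction $\kappa$ of $\|W'\|_F^2$. The diagonal blocks of $C'$ vanish, so Cauchy--Schwarz gives
\[
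a_1\tr W=\tr(CW)=\tr(C'W')\le\sqrt{2r}\,\sqrt{\kappa\tr W}.
\]
Thus $a_1^2\tr W\le2\kappa r$. By~\eqref{eq:pupper}, $p\le\kappa r/\mu_1$, which is equivalent to the claim.

\textbf{Step 5: case (B).}
By~\eqref{eq:Y}, $C_{12}Y_2=a_1Y_1$ and $C_{12}^\top Y_1=a_2Y_2$. Therefore
\[
a_1Y_1^\top Y_1=Y_1^\top C_{12}Y_2=a_2Y_2^\top Y_2=:\Lambda^2,
\]
with $\Lambda\succ0$ because $Y$ has full column rank. The columns of $P_i:=\sqrt{a_i}\,Y_i\Lambda^{-1}$ are orthonormal eigenvectors of $(C^2)_{ii}$ with eigenvalue $c^2$. Since $C^2$ is block diagonal, $C^2\succeq c^2\diag(P_1P_1^\top,P_2P_2^\top)$. Let $P$ stack $P_1$ and $P_2$. Because $\Theta$ is block diagonal and $\Theta\succeq YY^\top$,
\[
2r\ge\tr(C^2\Theta)\ge c^2\tr(P^\top\Theta P)\ge c^2\|P^\top Y\|_F^2=(\sqrt{a_1}+\sqrt{a_2})^2\tr\Lambda^2 .
\]
On the other hand, \eqref{eq:pupper} reads $2p\le(\epsilon_1+\epsilon_2)\tr\Lambda^2$. The claim follows from $\epsilon_1+\epsilon_2+(\sqrt{a_1}+\sqrt{a_2})^2=2(1+c)$.
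\end{proof}

\subsection{Proof of Proposition~\ref{prop:matrix}}

For $t>0$, let $V(t)$ be the minimum of $r+tp$ over signal matrices $Z\succeq Z_0$. Since $r\ge0$, we may restrict to the compact set where $p\le r(Z_0)/t$, so the minimum exists. By~\eqref{eq:trace}, the minimizers tend to $Z_0$ as $t\to\infty$. Hence $V(t)\to r(Z_0)$.

The function $V$ is concave, and therefore locally Lipschitz. Wherever it is differentiable, $V'(t)=p(Z_t)$ for any minimizer $Z_t$. Lemma~\ref{lem:key}, applied with the weights $t\mu$, gives $tV'(t)\le\omega(t\mu)V(t)$. By~\eqref{eq:w}, the ratio $V(t)/w(t\mu)$ is nonincreasing and tends to $r(Z_0)$. Taking $t=1$, we obtain
\begin{equation}\label{eq:lagrange}
r(Z)+\sum_i\mu_i\delta_i\ge w(\mu)\,r(Z_0)\qquad\text{for every signal matrix }Z\succeq Z_0 .
\end{equation}

In case (A), this says that $r(Z_0)\le(1+\kappa/\mu_1)(r(Z)+\mu_1\delta)$. The infimum of the right side over $\mu_1>0$ is $(\sqrt{r(Z)}+\sqrt{\kappa\delta})^2$, which proves~\eqref{eq:matrixA}.

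In case (B), take any $u>\sqrt{r(Z)}$, $x>\sqrt{\delta_1}$ and $y>\sqrt{\delta_2}$. With $\sigma=2u+x+y$, choose
\[
\mu_1=\frac{u(u+y)}{x\sigma},\qquad\mu_2=\frac{u(u+x)}{y\sigma}.
\]
Then $a_1=\frac{u(u+y)}{(u+x)(u+x+y)}$, and $a_2$ is obtained by exchanging $x$ and $y$. So $c=u/(u+x+y)$ and $w(\mu)=2u/\sigma$. The left side of~\eqref{eq:lagrange} is at most
\[
u^2+\mu_1x^2+\mu_2y^2=\frac{2u}\sigma(u+x)(u+y).
\]
Thus $r(Z_0)\le(u+x)(u+y)$. Letting $u$, $x$ and $y$ decrease to their lower limits proves~\eqref{eq:matrixB}. \qed

\end{document}
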